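\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\Nm}{{\rm N}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}

\begin{document}
\title{On ordinary primes at which two elliptic curves\\ become isogenous}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We use Artin reciprocity to produce \emph{ordinary} primes at which two
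given elliptic curves have isogenous reductions. Charles~\cite{Charles}
proved that any two elliptic curves over a number field have
geometrically isogenous reductions at infinitely many primes. A lower
bound for their number is given in~\cite{Lower}, and extensions to K3
surfaces in~\cite{SSTT} and~\cite{Tayou}. For curves over~$\QQ$ without
complex multiplication, the heuristics of~\cite{LT} and~\cite{Charles}
predict that nearly all of these primes are ordinary, with Frobenius
traces that agree up to sign. As far as we know, however, the results
above leave open whether infinitely many of them are ordinary; Wang
\cite{Wang} meets the same difficulty when one curve has complex
multiplication. We prove that, over~$\QQ$, one such prime forces
infinitely many. This settles the question for a set of pairs of
density one, and reduces it for any given pair to exhibiting a single
prime. We do not prove that this first prime always exists, and we do
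not control the sign. The idea of forcing new primes by a reciprocity
law is due to Elkies~\cite{Elkies}. In place of his quadratic character
we use isogeny characters, familiar from \cite{Serre} and~\cite{Mazur},
normalised so that their values at supersingular primes have bounded
order.

\begin{defi}\label{defi}
Let $E_1$ and $E_2$ be elliptic curves over a number field~$F$, with
$j$-invariants $j_1$ and~$j_2$. A prime $\fp$ of~$F$ is
\emph{exceptional} if both curves have good ordinary reduction at~$\fp$
and their Frobenius traces satisfy
$$
a_\fp(E_1)=\pm a_\fp(E_2).
$$
It is \emph{weakly exceptional} if $j_1$ and $j_2$ are integral
at~$\fp$ and reduce to the $j$-invariants of isogenous ordinary
elliptic curves over an algebraic closure of the residue field. We
also put
$$
\rho:=\prod_\fp \Nm\fp^{\,v_\fp(j_1)-v_\fp(j_2)},
$$
the product being taken over the primes at which both $j_1$ and $j_2$
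have negative valuation.
\end{defi}
By Tate's isogeny theorem, the reductions at an exceptional prime are
isogenous over the quadratic extension of the residue field. In
particular, exceptional primes are weakly exceptional.

\begin{thm}\label{thm}
Let $E_1$ and $E_2$ be elliptic curves over a number field~$F$, without
complex multiplication over~$\ol F$. Assume one of the following:
\begin{enumerate}
\item[(a)] there is an exceptional prime $\fp$ with $F_\fp=\QQ_p$, and
no other prime of~$F$ over~$p$ is weakly exceptional;
\item[(b)] $\rho\neq1$.
\end{enumerate}
Then there are infinitely many exceptional primes. In particular, for
$F=\QQ$ the set of exceptional primes is either empty or infinite.
\end{thm}
Over~$\QQ$, condition (a) holds whenever both curves have good ordinary
reduction at~$2$. Condition (b) holds for $y^2+y=x^3-x$ and
$y^2+y=x^3+x^2-23x-50$, where $\rho=37^2$. For the density statement,
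fix~$E_1$, and let $p\geq5$ be a good ordinary prime with
$j_1\not\equiv0,1728$ mod~$p$. If $j_2\equiv j_1$ mod~$p$, then $p$ is
exceptional after a quadratic twist of~$E_2$, and twisting changes the
set of exceptional primes only by a finite set. These primes~$p$ have
density one, so $\prod_p(1-1/(p+1))=0$. Hence, for \emph{every}~$E_1$
without complex multiplication, the conclusion of the theorem holds for
a set of $j_2\in\QQ$ of density one with respect to the height.

If $E_1$ and $E_2$ are not geometrically isogenous, the conclusion also
implies that the Kummer surface of $E_1\times E_2$, of geometric Picard
rank~$18$, has infinitely many ordinary reductions of rank~$20$.
See~\cite{CT} for the role of non-supersingular jumps of Picard ranks.

For $m\geq1$, let $\Phi_m\in\ZZ[X,Y]$ be the polynomial such that
$\Phi_m(j(E),Y)=\prod_D(Y-j(E/D))$ for all complex elliptic curves~$E$,
where $D$ runs through the $\sigma(m)$ subgroups of order~$m$. The next
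proposition computes its valuation at an ordinary prime. The formula
is known, in a more general form, from Gross and Keating~\cite{GK}. We
derive it by a sum over roots in Serre--Tate coordinates, as
in~\cite{Edixhoven}.

\begin{prop}\label{local}
Let $R$ be a complete discrete valuation ring of characteristic zero,
with maximal ideal~$\fm$, normalised valuation~$v$ and residue field
$k=\ol\FF_p$. Let $E$ and $E'$ be elliptic curves over~$R$ with
ordinary special fibres, whose generic fibres are not geometrically
isogenous. For $\phi$ in $H:=\Hom(E_k,E'_k)$, let $\mu(\phi)$ be the
supremum of the $n$ such that $\phi$ lifts over~$R/\fm^n$, and put
$H_n:=\{\phi:\mu(\phi)\geq n\}$.

Choose generators $x$ of $T_pE(k)$ and $x'$ of~$T_pE'(k)$, and let $q$
and $q'$ in $1+\fm$ be the corresponding Serre--Tate parameters. Define
linear forms $a,b\colon H\to\ZZ_p$ by $\phi(x)=a(\phi)x'$ and
$\hat\phi(x')=b(\phi)x$. Then
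\begin{equation}\label{mu}
a(\phi)b(\phi)=\deg\phi,\qquad
\mu(\phi)=v\bigl(q^{b(\phi)}-q'^{\,a(\phi)}\bigr).
\end{equation}
The $H_n$ are subgroups of $p$-power index in~$H$, with intersection
zero. For every subgroup $C$ of~$E$ of order $\ell$ prime to~$p$ we have
\begin{equation}\label{mult}
v\bigl(\Phi_m(j(E/C),j(E'))\bigr)=
\frac12\sum_{\deg\phi=\ell m,\ \phi(C)=0}\mu(\phi).
\end{equation}
\end{prop}
\begin{proof}
The first identity in~(\ref{mu}) expresses $\hat\phi\phi=\deg\phi$. By
\cite[Thm.~2.1]{Katz}, deformations are classified by their parameters,
and $\phi$ lifts over $R/\fm^n$ if and only if
$q^{b(\phi)}\equiv q'^{\,a(\phi)}$ mod~$\fm^n$. This gives the second
identity. It also shows that $H_n$ is a subgroup containing $p^sH$ for
large~$s$. An element of all the~$H_n$ lifts over~$R$ by Grothendieck's
existence theorem, and is therefore zero.

As $C$ and $E'[\ell]$ are \'etale, a homomorphism $(E/C)_k\to E'_k$
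lifts over $R/\fm^n$ if and only if its composite with
$E_k\to(E/C)_k$ does. So it suffices to prove~(\ref{mult}) for $C=0$.
The case $m=1$ is \cite[Prop.~2.3]{GZ}. For general~$m$ we may replace
$R$ by a sufficiently large finite extension, since both sides scale
in the same way. By the case $m=1$, the left side is
$\frac12\sum\mu(\iota)$, summed over the pairs $(D,\iota)$ with
$D\subset E$ a finite flat subgroup of order~$m$ and
$\iota\colon(E/D)_k\to E'_k$ an isomorphism.

Such a pair determines a $\phi\in H$ of degree~$m$. Lifts of
homomorphisms are unique, so the pairs giving a fixed~$\phi$ correspond
bijectively to the deformations $E''$ of~$E'_k$ for which $\phi$ lifts
to $E\to E''$. Their parameters $z$ are the solutions in $1+\fm$ of
$z^{a(\phi)}=q^{b(\phi)}$, and $\mu(\iota)=v(q'-z)$. Write
$a(\phi)=p^ru$ with $u\in\ZZ_p^*$. Then the $z$ are the $p^r$-th roots
of~$q^{b(\phi)/u}$, and
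$$
\sum_z v(q'-z)=v\bigl(q'^{\,p^r}-q^{b(\phi)/u}\bigr)=\mu(\phi),
$$
because raising to the power~$u$ is an isometry of $1+\fm$.
\end{proof}

In the next two propositions, $E_1$ and $E_2$ are semistable over~$F$
and not geometrically isogenous, $E_1$ has no complex multiplication,
and $m\geq1$ is fixed. Let $\ell\geq5$ be a prime that splits
completely in~$F$. We take it so large that:
\begin{itemize}
\item at the primes over~$\ell$, both curves have good reduction and
the non-zero number $\Phi_m(j_1,j_2)$ is a unit;
\item $\ell>-m\,v_\fq(j_i)$ for all primes~$\fq$ and $i=1,2$;
\item $\Gal(\ol F/F)$ acts on $E_1[\ell]$ through all of
$\GL_2(\FF_\ell)$.
\end{itemize}
The last condition holds for large~$\ell$ by~\cite{Serre}.

For a subgroup $C\subset E_1(\ol F)$ of order~$\ell$, let $F(C)$ be its
field of definition. Let $\psi_C\colon\Gal(\ol F/F(C))\to\FF_\ell^*$ be
the character of~$C$ divided by that of~$E_1[\ell]/C$. It is unramified
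away from~$\ell$, because inertia acts unipotently there. For a prime
$\fq\nmid\ell$ of~$F$ we put
$$
\beta_C:=\Phi_m(j(E_1/C),j_2)\in F(C)^*,\qquad
c_\fq:=\prod_{\fQ\mid\fq}\psi_C(\Frob_\fQ)^{v_\fQ(\beta_C)}\in\FF_\ell^*,
$$
where $\fQ$ runs through the primes of $F(C)$ over~$\fq$. All $C$ are
conjugate, so $c_\fq$ does not depend on~$C$.

\begin{prop}\label{recip}
Viewed as an id\`ele class character of~$F(C)$, the square $\psi_C^2$
is trivial on the id\`eles of~$F$. Moreover,
$\prod_{\fq\nmid\ell}c_\fq^2=1$.
\end{prop}
\begin{proof}
The restriction of $\psi_C$ to the id\`eles of~$F$ corresponds to the
composite of $\psi_C$ with the transfer. As $\psi_C$ is trivial on
the elements that act as scalars, this composite factors through
$\PGL_2(\FF_\ell)$, whose abelianisation has order~$2$. This proves the
first assertion.

Let $\fQ$ be a prime of $F(C)$ over~$\ell$, and put $j'=j(E_1/C)$.
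Kronecker's congruence gives $(j_1^\ell-j')(j_1-j'^{\,\ell})\equiv0$
mod~$\fQ$. The reduction of $j_1$ lies in~$\FF_\ell$, so $j'\equiv j_1$,
and hence $\beta_C/\Phi_m(j_1,j_2)\equiv1$ mod~$\fQ$. The order of
$\psi_C$ is prime to~$\ell$, so its component at~$\fQ$ takes the same
value on $\beta_C$ as on $\Phi_m(j_1,j_2)\in F^*$. By the first
assertion, the product over all $\fQ\mid\ell$ of the local values of
$\psi_C^2$ on~$\beta_C$ is therefore~$1$. The infinite components of
$\psi_C^2$ are trivial. The second assertion now follows from the
triviality of $\psi_C^2$ on the principal id\`ele~$\beta_C$.
\end{proof}

\begin{prop}\label{factors}
Let $\fq\nmid\ell$ be a prime of~$F$, and let $v$ be an extension of
$v_\fq$ to~$\ol F$.
\begin{enumerate}
\item[(i)] If $v(j_1)<0$ and $v(j_2)<0$, then
$c_\fq=\Nm\fq^{\,\sigma(m)(v(j_1)-v(j_2))}$.
\item[(ii)] Suppose that $\fq$ is weakly exceptional, and let $\pi$ be
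the Frobenius endomorphism of the reduction of~$E_1$. If $\pi$ has
distinct eigenvalues $\lambda_+,\lambda_-\in\FF_\ell$ on~$E_1[\ell]$,
with eigenlines $C_+$ and~$C_-$, then
$$
c_\fq=(\lambda_+/\lambda_-)^{v(\beta_{C_+})-v(\beta_{C_-})}.
$$
Otherwise $c_\fq=1$.
\item[(iii)] For all remaining~$\fq$ we have $c_\fq^{12}=1$.
\end{enumerate}
\end{prop}
\begin{proof}
The primes $\fQ$ over~$\fq$ correspond to the orbits of the
decomposition group of~$v$ on the set of all~$C$. The sum of the
$v(\beta_C)$ over an orbit is the exponent in the definition
of~$c_\fq$, multiplied by the residue degree of $\fQ$ over~$\fq$.

Suppose first that $v(j_1)<0$. Then $E_1$ is a Tate curve up to an
unramified quadratic twist. On the local Galois groups, $\psi_C$ is the
cyclotomic character for the subgroup $C_0$ of $\ell$-th roots of
unity, and its inverse for the other~$C$. Thus $c_\fq=\Nm\fq^{\,w}$ with
$w=v(\beta_{C_0})-\sum_{C\neq C_0}v(\beta_C)$. The valuation of
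$j(E_1/C)$ is $\ell v(j_1)$ for $C=C_0$, and $v(j_1)/\ell$ otherwise.
Dividing a Tate curve by its subgroups of order~$m$ multiplies the
valuation of its $j$-invariant by factors that lie in $[1/m,m]$ and
have sum~$\sigma(m)$. By the choice of~$\ell$ we get
$v(\beta_{C_0})=\sigma(m)\ell v(j_1)$, and, for $C\neq C_0$,
$$
v(\beta_C)=\begin{cases}
\sigma(m)v(j_2)&\text{if }v(j_2)<0,\\
\sigma(m)v(j_1)/\ell&\text{if }v(j_2)\geq0.
\end{cases}
$$
In the first case $w=\ell\sigma(m)(v(j_1)-v(j_2))$, which gives~(i). In
the second case $w$ is divisible by $\ell-1$, and $c_\fq=1$.

If $v(j_1)\geq0$ and $v(j_2)<0$, then $v(\beta_C)=\sigma(m)v(j_2)$ for
all~$C$. So $c_\fq$ is the value of $\psi_C$ on an id\`ele of~$F$, and
$c_\fq^2=1$.

Now let both curves have good reduction. If the reductions are not
geometrically isogenous, all $\beta_C$ are units and $c_\fq=1$. If they
are supersingular, the ratio of the two Frobenius eigenvalues of~$E_1$
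is a root of unity of degree at most~$2$ over~$\QQ$. Its twelfth power
is~$1$, and this completes the proof of~(iii).

For~(ii), consider the orbit of some~$C$, of length~$d$. The
corresponding Frobenius element acts as~$\pi^d$. If $d>1$, then $C$ and
$\pi C$ are distinct eigenlines of $\pi^d$ with the same eigenvalue, so
$\pi^d$ is scalar and the orbit contributes~$1$. If $d=1$, then $C$ is
an eigenline of~$\pi$, and the value of $\psi_C$ is its eigenvalue
divided by the other one.
\end{proof}

We turn to the proof of Theorem~\ref{thm}. If the two curves are
geometrically isogenous, then $E_2$ is isogenous over~$F$ to a
quadratic twist of~$E_1$, and all but finitely many of the infinitely
many ordinary primes of~$E_1$ are exceptional. So we assume that they
are not, and we suppose for a contradiction that there are only
finitely many exceptional primes.

Both curves are semistable over $F':=F(E_1[15],E_2[15])$, and we will
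apply Propositions \ref{recip} and~\ref{factors} over~$F'$. For a weakly
exceptional prime $\fq$ of~$F'$, let $\pi_\fq$ be the Frobenius
endomorphism of the reduction of~$E_1$, and put $K_\fq=\QQ(\pi_\fq)$.
Let $H_\fq$, $H_{\fq,n}$ and $\mu_\fq$ be given by
Proposition~\ref{local} over the completed maximal unramified extension
of~$F'_\fq$. Composition makes $\QQ\otimes H_\fq$ a one-dimensional
right vector space over~$K_\fq$. Let $S$ be the set of weakly
exceptional primes of~$F'$ that lie over an exceptional prime of~$F$,
or over a prime at which one of the curves has bad reduction. This set
is finite.

We first show that $c_\fq=1$ for weakly exceptional $\fq\notin S$. Let
$\fr$ be the prime of~$F$ below~$\fq$, and let $\pi_1$ and $\pi_2$ be
the Frobenius endomorphisms of the two reductions at~$\fr$. A Frobenius
element at~$\fr$ acts on~$H_\fq$ with finite order, and it
preserves~$\mu_\fq$ because both curves have good reduction
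over~$F_\fr$. The action is $\phi\mapsto\pi_2\phi\pi_1^{-1}$. This is
$K_\fq$-linear, hence of the form $\phi\mapsto\phi\zeta$ for a root of
unity $\zeta\in K_\fq$. As $\fr$ is not exceptional, $\zeta\neq\pm1$.
So $\ZZ[\zeta]$ is the maximal order of~$K_\fq$, it is a principal
ideal domain, and every $H_{\fq,n}$ is a module over it.

By Proposition~\ref{factors} we may suppose that $\pi_\fq$ has distinct
eigenvalues in~$\FF_\ell$. Then
$\ZZ_\ell\otimes\ZZ[\pi_\fq]=\ZZ_\ell\otimes\ZZ[\zeta]$, we have
$\ell=\nu\ol\nu$ in~$\ZZ[\zeta]$, and the two eigenlines are the
kernels of $\nu$ and $\ol\nu$ on~$E_1[\ell]$. An element
$\phi\in H_{\fq,n}$ kills the kernel of~$\nu$ if and only if
$\phi\ol\nu\in\ell H_\fq$. Since the index of $H_{\fq,n}$ is prime
to~$\ell$, this means that $\phi\in H_{\fq,n}\nu$. The same holds with
$\nu$ and $\ol\nu$ exchanged. For either eigenline, then, the elements
of degree $\ell m$ in $H_{\fq,n}$ that kill it are as numerous as the
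elements of degree~$m$ in~$H_{\fq,n}$. Summing over $n\geq1$ and
using~(\ref{mult}) gives $v(\beta_{C_+})=v(\beta_{C_-})$, so
$c_\fq=1$.

Next we consider the primes in~$S$. Embed each $K_\fq$ with $\fq\in S$
into~$\ol F$. In case~(a) the fields $K_\fq$ with $\fq\mid\fp$ are all
equal to $K:=\QQ(\pi)$, where $\pi$ is the Frobenius endomorphism of
$E_1$ at~$\fp$, and we use one embedding for all of them. Let $M$ be a
finite Galois extension of~$\QQ$ that contains $F'$ and the ring class
fields of the orders $\ZZ[\pi_\fq]$, for $\fq\in S$.

Fix~$m$. Let $\ell$ be a large prime that splits completely in~$M$, and
let $\fL$ be a prime of~$M$ over it. For $\fq\in S$, the prime of
$K_\fq$ below~$\fL$ has a generator $\nu_\fq\in\ZZ[\pi_\fq]$. The
kernels of $\nu_\fq$ and $\ol\nu_\fq$ are the eigenlines of~$\pi_\fq$,
with eigenvalues $\pi_\fq$ and $\ol\pi_\fq$ mod~$\fL$. The
homomorphisms that kill $\ker\nu_\fq$ are those in $H_\fq\nu_\fq$. So
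(\ref{mult}) and Proposition~\ref{factors} give
$c_\fq\equiv(\pi_\fq/\ol\pi_\fq)^{e_\fq}$ mod~$\fL$, where
\begin{equation}\label{exponent}
e_\fq=\frac12\sum_{\phi\in H_\fq,\ \deg\phi=m}
\bigl(\mu_\fq(\phi\nu_\fq)-\mu_\fq(\phi\ol\nu_\fq)\bigr)\in\ZZ.
\end{equation}
All the $c_\fq^{12}$ are now known, and Proposition~\ref{recip} yields
\begin{equation}\label{congruence}
\Theta^{12}\equiv1\bmod\fL,\qquad\text{where}\quad
\Theta:=\rho^{\,\sigma(m)[F':F]}
\prod_{\fq\in S}(\pi_\fq/\ol\pi_\fq)^{e_\fq}.
\end{equation}

The number $\Theta$ depends on $\ell$ only through the~$e_\fq$. We bound
these for most~$\ell$ by a density argument of the kind used
in~\cite{Charles}. Fix $\fq\in S$, of residue characteristic~$r$, and a
non-zero $\phi\in H_\fq$. Let $O$ be the maximal order of~$K_\fq$, and
$g$ the conductor of~$\ZZ[\pi_\fq]$. The groups
$$
I_n:=\{\nu\in\ZZ[\pi_\fq]:\phi\nu\in H_{\fq,n}\}
$$
decrease with~$n$ and have intersection zero, so $[O:I_n]\to\infty$.
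Each $I_n$ contains $gr^sO$ for some~$s$. The proportion of the
invertible classes modulo $gr^s$ that lie in~$I_n$ is at most a
constant times $[O:I_n]^{-1}$, with a constant independent of $n$
and~$s$. By the prime ideal theorem for ray classes, the prime elements
of~$O$ are equidistributed among the invertible classes. Hence the
upper density of the primes $\ell$ that are norms of elements of~$I_n$
tends to zero as $n\to\infty$.

Only finitely many pairs $(\fq,\phi)$ occur in~(\ref{exponent}), and
both $\nu_\fq$ and $\ol\nu_\fq$ have norm~$\ell$. Consider any set of
positive density of primes~$\ell$ that split completely in~$M$, with
$\fL$ and the $\nu_\fq$ chosen for each. By the bound just proved, it
has an infinite subset on which all the $e_\fq$ are constant. There
$\Theta$ is a fixed algebraic number, and (\ref{congruence}) holds for
infinitely many~$\fL$. On that subset we therefore have
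\begin{equation}\label{equality}
\Theta^{12}=1.
\end{equation}
Each $\pi_\fq/\ol\pi_\fq$ has complex absolute value~$1$, so it follows
that $\rho=1$. This is the required contradiction in case~(b).

It remains to treat case~(a), with $\rho=1$. We will choose $m$, and a
set of primes~$\ell$ of positive density, such that $e_\fq>0$ for all
$\fq\mid\fp$. This contradicts~(\ref{equality}). Indeed, for
$\fq\mid\fp$ the element $\pi_\fq$ is a positive power of~$\pi$, and
$\pi/\ol\pi$ is not a unit over~$p$ because the reduction is ordinary.
The other primes in~$S$ do not divide~$p$, by hypothesis, so their
factors in~$\Theta$ are units over~$p$.

Apply Proposition~\ref{local} at~$\fp$, over the ring $W$ of Witt
vectors of~$\ol\FF_p$. It gives $H$, $\mu$, $a$, $b$ and parameters
$q_1$ and~$q_2$. For $\fq\mid\fp$ we have $H_\fq=H$, and $\mu_\fq$ is
$\mu$ multiplied by the ramification index of~$\fq$. If $q_i$ were a
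root of unity, then an order in the endomorphism ring of the special
fibre would lift (\cite[Prop.~3]{Edixhoven}), and $E_i$ would have
complex multiplication. Hence $t_i:=\log q_i$ is not zero.

Let $\tau$ be the Frobenius automorphism of~$W$. It acts on
$T_pE_i(\ol\FF_p)$ by the unit root $u_i$ of $X^2-a_\fp(E_i)X+p$. The
curve $E_i$ is defined over~$\ZZ_p$, and the Serre--Tate pairing is
bilinear and functorial, so $\tau(t_i)=u_i^2t_i$. As $\fp$ is
exceptional, $u_1=\pm u_2$, and therefore $t_1/t_2\in\QQ_p^*$. The
quadratic form $ab=\deg$ is non-degenerate, so $a$ and $b$ are
coordinates on $\QQ_p\otimes H$. It follows that
$$
\Lambda:=\{\phi\in\QQ_p\otimes H: b(\phi)t_1=a(\phi)t_2\}
$$
is a line, and that its non-zero elements have non-zero degree.

Formula~(\ref{mu}) extends $\mu$ to a continuous function from
$\ZZ_p\otimes H$ to $\{1,2,\ldots,\infty\}$. If $\mu(\phi)=\infty$,
then $\phi\in\Lambda$. Conversely, if $\phi\in\ZZ_p\otimes H$ lies
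in~$\Lambda$, then $\mu(2\phi)=\infty$, because the kernel of the
logarithm on $1+pW$ has order at most~$2$. Since $\mu$ is finite on the
non-zero elements of~$H$, we find
\begin{equation}\label{irrational}
\Lambda\cap(\QQ\otimes H)=0.
\end{equation}
We also obtain a non-zero $\delta\in\ZZ_p\otimes H$ with
$\mu(\delta)=\infty$.

Let $O_K$ be the maximal order of~$K$. Take a positive multiple $f$
of~$p$ such that $fO_K\subset\ZZ[\pi_\fq]$ for all $\fq\mid\fp$, and
such that the ray class field of~$K$ modulo~$f$ contains the maximal
abelian subextension of~$M/K$. Put $U:=1+f(\ZZ_p\otimes O_K)$. As
$\deg\delta\neq0$, the element $\delta$ is a basis of $\QQ_p\otimes H$
over $\QQ_p\otimes K$. So $\delta U$ is open in $\ZZ_p\otimes H$, and
contains an element $\phi_0$ of~$H$. Write $\delta=\phi_0\nu_0$ with
$\nu_0\in U$, and put $m:=\deg\phi_0$.

We claim that $\mu(\phi\ol\nu_0)$ is finite for every $\phi\in H$ of
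degree~$m$. Otherwise $\phi\ol\nu_0$ lies on the line~$\Lambda$, and it
has the same degree as~$\delta$, so $\phi\ol\nu_0=\pm\phi_0\nu_0$. Then
$\nu_0/\ol\nu_0=\pm\phi_0^{-1}\phi$ is an element of~$K$ of norm~$1$.
By Hilbert's Theorem~90 it equals $\gamma/\ol\gamma$ for some
$\gamma\in K^*$. Hence $\nu_0\in\QQ_p^*\gamma$ and
$\phi_0\gamma\in\Lambda$, contrary to~(\ref{irrational}).

As $\nu\in U$ tends to~$\nu_0$, the finitely many numbers
$\mu(\phi\ol\nu)$ with $\deg\phi=m$ thus stay bounded, while
$\mu(\phi_0\nu)$ tends to infinity. Since $1+fO_K$ is dense in~$U$,
there are $\nu_1\in1+fO_K$ and $s\geq0$ such that
\begin{equation}\label{positive}
\sum_{\phi\in H,\ \deg\phi=m}\bigl(\mu(\phi\nu)-\mu(\phi\ol\nu)\bigr)>0
\qquad\text{for all }\nu\in\nu_1+fp^sO_K.
\end{equation}
The Artin symbol of $(\nu_1)$ in the ray class field modulo $fp^s$ is
trivial on the ray class field modulo~$f$, and hence on the
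intersection with~$M$. By Chebotarev's theorem, a positive density of
the primes of~$K$ have degree one, split completely in~$M$, and have a
generator $\nu\in\nu_1+fp^sO_K$. Their norms~$\ell$ split completely
in~$M$, as $M$ is Galois over~$\QQ$. For these~$\ell$ we take $\fL$
over~$(\nu)$, and $\nu_\fq=\nu$ for all $\fq\mid\fp$. Then
(\ref{exponent}) and~(\ref{positive}) give $e_\fq>0$ for all
$\fq\mid\fp$, and Theorem~\ref{thm} is proved.

\end{document}
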